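\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\Her{\mathrm{Her}}
\def\tr{\operatorname{tr}}
\def\span{\operatorname{span}}
\def\eps{\varepsilon}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}

\title[Approximate Realizations of Smallest Operator Systems]{Spectrahedral Containment and Approximate Realizations of Smallest Operator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semidefinite test of Ben-Tal and Nemirovski for inclusion of a convex body in a spectrahedron depends on a matrix description of the body. Fritz, Netzer and Thom showed that among polytopes, only simplices have a description that makes the test exact. We ask when a good description can make its error arbitrarily small. For polytopes the answer is complete: this is possible precisely for joins of points and quadrilaterals. We also show that it is never possible if the extreme points of the body form, somewhere, a manifold of dimension at least two. As consequences, we classify the operator subsystems of $\C^m$ with the lifting property, obtain a counterexample to the Smith--Ward problem from every pentagon, and show that an error linear in the dimension cannot be avoided by any choice of description.
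\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

It is hard to decide whether a convex body $K$ lies in a given spectrahedron. Ben-Tal and Nemirovski \cite{bental} found a sufficient condition that can be checked by semidefinite programming, and Helton, Klep and McCullough \cite{hkm} identified it with an inclusion of free spectrahedra. The condition depends on the linear matrix inequality by which $K$ is described. Fritz, Netzer and Thom \cite{fnt} showed that some description makes it necessary and sufficient exactly when the smallest operator system over $K$ has a finite-dimensional realization. For polytopes they proved that this singles out the simplices.

Their theorem leaves open whether the error can be pushed below every positive bound by larger descriptions. For a numerical method this is the relevant question, and it is the subject of this paper. It is also a basic question on operator systems. It asks whether the smallest system over $K$ is \emph{exact} \cite{pp}, or equivalently whether the system of affine functions on $K$ has the \emph{lifting property} \cite{kav}.

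Negative answers were known in high dimensions, for symmetric bodies \cite{jp} and for positive semidefinite cones \cite{admpr}, and for special polytopes related to free products of finite groups \cite{har,kav}. A three-dimensional operator system that is not exact was found only recently, in Scherer's solution of the Smith--Ward problem \cite{sche}. The closest earlier work concerns subhomogeneity, which is a stronger property than exactness \cite{dn}. Netzer disproved it for complex positive semidefinite cones and for Lorentz cones of dimension at least four \cite{net2}. He proposed that the subhomogeneous polyhedral examples are those built from simplex cones and three-dimensional cones with four rays \cite{net1}. Results of this kind do not give a positive lower bound on the error.

The paper is organized as follows. Section \ref{sec:crit} contains a general obstruction to approximation (Theorem \ref{crit}). In Section \ref{sec:poly} we prove that the smallest system of a polyhedral cone is approximately realizable if and only if the cone is a direct sum of rays and cones over quadrilaterals (Theorem \ref{poly}). In Section \ref{sec:curved} we prove that it is never approximately realizable if the extreme rays locally form a manifold of dimension at least two (Theorem \ref{curved}). Among semialgebraic cones this leaves only those whose extreme rays form a one-dimensional set, and we do not classify these. Section \ref{sec:inc} draws the consequences for inclusion testing, entanglement detection and lifting problems.

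The proofs deform a singular matrix inequality in two non-commuting directions, and then use expanders to show that it cannot be split into pieces of bounded rank, even approximately. Spectral gaps were used against lifting properties by Wassermann \cite{was}. The contrast between one and two Hermitian parameters is the contrast between tame and wild $*$-algebras \cite{os}, from which we borrow terminology. The reduction to faces and vertex figures follows \cite{fnt}.

We now fix notation. Throughout, $C\subseteq\R^d$ is a closed salient convex cone with nonempty interior, and $C^\vee$ is its dual. We fix interior points $u\in C$ and $\varphi\in C^\vee$ with $\varphi(u)=1$, and put $K=C\cap\{\varphi=1\}$. A \emph{pencil} of size $k$ is a linear map $F\colon\R^d\to\Her_k(\C)$. It is \emph{positive} if $F(x)\geqslant0$ for all $x\in C$, and \emph{monic} if $F(u)=I$. Every nonzero positive pencil has the form $V^*FV$ with $F$ positive and monic. For $A=\sum_i x_i\otimes A_i\in\R^d\otimes\Her_n(\C)$ we write $F(A)=\sum_iF(x_i)\otimes A_i$. The \emph{free spectrahedron} $\cS(F)$ consists of all $A$, of all sizes $n$, with $F(A)\geqslant 0$. The \emph{smallest operator system} of $C$ has the levels
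\[
C_n^{\min}=\Big\{\sum_i c_i\otimes P_i\Bigm| c_i\in C,\ P_i\in\Her_n(\C),\ P_i\geqslant0\Big\}.
\]
Finally, $\langle M\rangle$ is the set of all finite sums $\sum_\lambda V_\lambda^*MV_\lambda$, where the $V_\lambda$ are rectangular matrices.

We use two standard facts (see \cite{ew,fnt,hkm}). First, $C^{\min}$ is the intersection of the $\cS(F)$ over all positive pencils $F$. Second, positive pencils $M,F$ satisfy $\cS(M)\subseteq\cS(F)$ if and only if $F\in\langle M\rangle$.

\begin{definition}
For $\eps>0$ let $\Theta_\eps(x)=x+\eps\varphi(x)u$. A positive pencil $M$ is \emph{$\eps$-universal} if
\[
F\circ\Theta_\eps\in\langle M\rangle\quad\text{for every positive pencil $F$, of any size.}
\]
The system $C^{\min}$ is \emph{approximately realizable} if there is an $\eps$-universal pencil for every $\eps>0$.
\end{definition}

By the two facts above, $M$ is $\eps$-universal if and only if
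\begin{equation}\label{sandwich}
(\Theta_\eps\otimes\mathrm{id})\big(\cS(M)\big)\subseteq C^{\min}\subseteq\cS(M).
\end{equation}
For $\eps=0$ this would be a finite-dimensional realization. The property persists if $\eps$ is increased, or if further positive blocks are added to $M$.

\begin{lemma}\label{retract}
Let $C'$ be a second cone, with interior points $u',\varphi'$ as above. Assume there are linear maps with $\iota(C')\subseteq C$, $\rho(C)\subseteq C'$ and $\rho\iota=\mathrm{id}$. If $C^{\min}$ is approximately realizable, then so is $C'^{\min}$. In particular, the property does not depend on $u$ and $\varphi$.
\end{lemma}

\begin{proof}
Choose $c>0$ such that $\ell:=c\varphi'-\varphi\iota\in C'^\vee$ and $cu'-\rho u\in C'$. Let $M$ be $\eps$-universal for $C$, and let $F$ be positive on $C'$. Then
\[
F+\eps c^2\varphi'\cdot F(u')=F\rho\Theta_\eps\iota+\eps c\,\varphi'\cdot F(cu'-\rho u)+\eps\,\ell\cdot F(\rho u)
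\]
belongs to $\langle M\iota\oplus\varphi'\oplus\ell\rangle$.
\end{proof}

\section{A Criterion against Approximate Realizations}\label{sec:crit}

If $M$ has size $r$, then each element of $\langle M\rangle$ is a sum of positive pencils of rank at most $r$. In this section we prepare the construction of pencils that stay away from all such sums, by a margin independent of $r$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms.

\begin{lemma}\label{expander}
There is $c>0$ with the following property. For every $r$ there are $N$ and Hermitian contractions $S_1,S_2\in\Her_N(\C)$ such that
\[
\|[R,S_1]\|_1+\|[R,S_2]\|_1\geq c\tr R
\]
for all $R\geqslant0$ of rank at most $r$.
\end{lemma}

\begin{proof}
The group $\mathrm{PSL}_2(\mathbb Z)$ has generators $g_1,g_2$ of orders $2$ and $3$. By Selberg's theorem (see \cite[Section 4.4]{lub}) there is $c'>0$ such that
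\[
\sum_a\|\pi(g_a)\xi-\xi\|^2\geq c'\|\xi\|^2
\]
for all primes $p$, all unitary representations $\pi$ of $\mathrm{PSL}_2(\mathbb F_p)$ without nonzero invariant vectors, and all vectors $\xi$.

Take a prime $N\geq\max(5,2r)$. Let $U_a$ be the image of $g_a$ in the Steinberg representation of $\mathrm{PSL}_2(\mathbb F_N)$, which is irreducible of dimension $N$. The conjugation action on traceless matrices has no nonzero invariant vector. The traceless part of $R^{1/2}$ has squared norm $\tr R-(\tr R^{1/2})^2/N\geq\frac12\tr R$. The Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\leq\|A-B\|_1$ for $A,B\geqslant 0$ \cite{ps} now gives
\[
\tfrac{c'}2\tr R\leq\sum_a\|U_aR^{1/2}U_a^*-R^{1/2}\|_2^2\leq\sum_a\|[R,U_a]\|_1 .
\]
Fix a polynomial $P$ that maps six points of $[-1,1]$ onto the sixth roots of unity. Then $U_a=P(S_a)$ for a Hermitian contraction $S_a$, and $\|[R,P(S_a)]\|_1$ is at most a fixed multiple of $\|[R,S_a]\|_1$.
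\end{proof}

For the rest of this section, fix nonzero $\tau_1,\tau_2\in[-\frac12,\frac12]$ and $0<\kappa\leq1$. Given $r$, we put
\begin{equation}\label{defT}
T_a:=\tau_a(I+\kappa S_a)^{1/2}\in\Her_N(\C),\qquad a=1,2.
\end{equation}
These are contractions with $\|T_a-\tau_aI\|\leq\kappa$. The letter $\eta\in(0,1]$ denotes a small parameter. \emph{Constants in $O(\cdot)$ may depend on fixed data, but never on $\eta$, $r$ or $N$.}

The next result deforms a positive pencil while nearly keeping its kernel. Let $X\subseteq K$ be a compact set that generates $C$, and let $F$ be a positive pencil of size $k$ whose rank is locally constant on $X$. Write $Q(x)$ for the orthogonal projection onto $\ker F(x)$, and $F^+(x)$ for the Moore--Penrose inverse. Both are continuous on $X$.

\begin{proposition}\label{deform}
Let $\Delta_1,\Delta_2$ be pencils with $Q\Delta_aQ=0$ on $X$, and let $\Gamma_{ab}\colon\R^d\to\M_k(\C)$ be linear with $\Gamma_{ab}^*=\Gamma_{ba}$. Put $\sigma_{ab}=Q(\Gamma_{ab}-\Delta_aF^+\Delta_b)Q$, and assume
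\begin{equation}\label{second}
\sum_{a,b=1}^2\sigma_{ab}(x)\otimes T_aT_b\geqslant0\qquad\text{for all }x\in X.
\end{equation}
Then there is a constant $L$, independent of $r$, such that for $\eta\leq1/L$ the pencil
\[
F_\eta=F\otimes I+\eta\sum_a\Delta_a\otimes T_a+\eta^2\sum_{a,b}\Gamma_{ab}\otimes T_aT_b+L\eta^3\varphi\cdot I
\]
is positive. Moreover, fix $x\in X$ and $y,y_1,y_2\in\C^k$ with
\[
F(x)y=0,\qquad F(x)y_a=-\Delta_a(x)y,\qquad y^*\sigma_{ab}(x)y=0 .
\]
Then $Y=y\otimes I+\eta\sum_ay_a\otimes T_a$ satisfies $\|Y^*F_\eta(x)Y\|=O(\eta^3)$.
\end{proposition}

\begin{proof}
We work at a point of $X$ and suppress factors $\otimes I$. Let $\Delta$ and $\Gamma$ be the coefficients of $\eta$ and $\eta^2$ in $F_\eta$. With $P=I-Q$ and $S=I-\eta F^+\Delta$, the identity $Q\Delta Q=0$ gives
\[
S^*(F+\eta\Delta+\eta^2\Gamma)S=F-\eta P\Delta P+\eta^2(\Gamma-\Delta F^+\Delta)+O(\eta^3).
\]
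We have $F\geqslant cP$ on $X$ for some $c>0$. By \eqref{second}, the value of the right-hand side on a unit vector $\xi$ is therefore at least
\[
(c-O(\eta))\|P\xi\|^2-O(\eta^2)\|P\xi\|-O(\eta^3)\geq-O(\eta^3).
\]
Since $S^{-1}$ is bounded for small $\eta$, the first claim follows.

In $Y^*F_\eta(x)Y$, the terms of order $0$ and $1$ in $\eta$ vanish. The coefficient of $\eta^2T_aT_b$ is
\[
y_a^*Fy_b+y_a^*\Delta_by+y^*\Delta_ay_b+y^*\Gamma_{ab}y=y^*\Gamma_{ab}y-y_a^*Fy_b=y^*\sigma_{ab}y=0.\qedhere
\]
\end{proof}

The following finite-dimensional condition will force every positive summand of $F_\eta$ to almost commute with $T_1^2$ and $T_2^2$.

\begin{definition}\label{wild}
Let $Z$ be a finite set, and let $U$ be a complex vector space of functions $Z\to\M_k(\C)$ that is closed under adjoints. Let $y,y_1,y_2\colon Z\to\C^k$, and put $\cR=\{G\in U\mid Gy=0\}$. We call these data a \emph{wild configuration} if the following hold.
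\begin{itemize}
\item[(a)] The space $\cR\cap\cR^*$ has a basis of Hermitian functions $F_0,\ldots,F_m$, and there are $z_0\in Z$ and $v\in\C^k$ with $v^*F_i(z_0)v=\delta_{i0}$.
\item[(b)] There are $D_{ia}\in U$ with $D_{ia}y=-F_iy_a$ for $i=0,\ldots,m$ and $a=1,2$.
\item[(c)] For $a=1,2$ there are an index $j(a)$ and a linear functional $\psi_a$ on $U$, vanishing on $\cR+\cR^*$, with
\[
\psi_a(D_{ib})=\delta_{i0}\delta_{ab},\qquad\psi_a(D_{ib}^*)=\delta_{i,j(a)}\delta_{ab}.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{crit}
Fix a wild configuration and a constant $L$, and put $Y=y\otimes I+\eta\sum_ay_a\otimes T_a$. Let $G=\sum_\lambda G_\lambda$ be a finite sum of functions $Z\to\Her_{kN}(\C)$ whose values are positive semidefinite of rank at most $r$. Assume that for all $z\in Z$,
\[
\|G(z)\|\leq L,\qquad\|Y(z)^*G(z)Y(z)\|\leq L\eta^3,\qquad\frac1N\sum_\lambda\|G_\lambda(z)-G'_\lambda(z)\|_1\leq\eta^2
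\]
with Hermitian $G_\lambda'\in U\otimes\M_N(\C)$. Then
\[
\frac1N\tr\big((v\otimes I)^*G(z_0)(v\otimes I)\big)=O(\eta^{1/2}),
\]
with a constant that is also independent of the number of summands.
\end{theorem}

\begin{proof}
For a family of matrices, or of matrix functions on $Z$, we write $H_\lambda=O_1(\theta)$ if $\frac1N\sum_\lambda\|H_\lambda\|_1=O(\theta)$ at every point. Let $\Lambda$ be a fixed linear map between finite-dimensional spaces. Expanding in bases shows that $\Lambda\otimes\mathrm{id}_{\M_N}$ is bounded in trace norm, uniformly in $N$. The same holds for a generalized inverse of $\Lambda$. So if $(\Lambda\otimes\mathrm{id})H_\lambda=O_1(\theta)$, then $H_\lambda$ lies in $\ker\Lambda\otimes\M_N(\C)$ up to $O_1(\theta)$.

By positivity, $G_\lambda=O_1(1)$ and $Y^*G_\lambda Y=O_1(\eta^3)$. Since $\|G_\lambda Y\|_1\leq\|G_\lambda^{1/2}\|_2\|G_\lambda^{1/2}Y\|_2$, the Cauchy--Schwarz inequality gives $G_\lambda Y=O_1(\eta^{3/2})$. Thus also
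\begin{equation}\label{small}
G'_\lambda Y=O_1(\eta^{3/2}).
\end{equation}
In particular, $G'_\lambda(y\otimes I)$ and its adjoint are $O_1(\eta)$. Applying a $*$-preserving projection of $U$ onto $\cR\cap\cR^*$, we obtain
\[
G'_\lambda=\sum_iF_i\otimes R_{i\lambda}+\eta H_\lambda,
\]
where $R_{i\lambda}$ and $H_\lambda$ are Hermitian and $O_1(1)$. Insert this into \eqref{small}, divide by $\eta$ and use (b). The result is
\[
\Big(H_\lambda-\sum_{i,b}D_{ib}\otimes R_{i\lambda}T_b\Big)(y\otimes I)=O_1(\eta^{1/2}).
\]
So up to $O_1(\eta^{1/2})$, the expression in brackets lies in $\cR\otimes\M_N(\C)$, and its adjoint lies in $\cR^*\otimes\M_N(\C)$. We apply $\psi_a\otimes\mathrm{id}$ to both and subtract. Then $H_\lambda$ cancels, and (c) yields
\[
E_\lambda:=R_{0\lambda}T_a-T_aR_{j(a)\lambda}=O_1(\eta^{1/2}).
\]
It follows that $[R_{0\lambda},T_a^2]=E_\lambda T_a-T_aE_\lambda^*=O_1(\eta^{1/2})$.

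Now put $R_\lambda=(v\otimes I)^*G_\lambda(z_0)(v\otimes I)$. By (a) we have $R_\lambda=R_{0\lambda}+O_1(\eta)$. In view of \eqref{defT}, this gives $[R_\lambda,S_a]=O_1(\eta^{1/2})$ for $a=1,2$. Each $R_\lambda$ is positive semidefinite of rank at most $r$. The claim follows by summing the inequality of Lemma \ref{expander} over $\lambda$.
\end{proof}

\section{The Smallest Operator System of a Polyhedral Cone}\label{sec:poly}

All cones over quadrilaterals are linearly isomorphic, and we call them \emph{square cones}.

\begin{definition}
A polyhedral cone is \emph{tame} if it is a direct sum of rays and square cones.
\end{definition}

Equivalently, the linear relations among generators of the extreme rays have a basis with pairwise disjoint supports, in which each relation has exactly two positive and two negative coefficients. The dual of a tame cone is tame.

We begin with the easy direction. Its first step is the subhomogeneity of these examples, for which see also \cite{net1}.

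\begin{proposition}\label{tame}
If $C$ is tame, then $C^{\min}$ is approximately realizable.
\end{proposition}

\begin{proof}
We first show that every positive pencil is a finite sum $\sum_\lambda V_\lambda^*M_\lambda V_\lambda$ with positive pencils $M_\lambda$ of size $2$. This property passes to direct sums and is trivial for a ray. On the square cone $\{|x_1|+|x_2|\leq x_3\}$ it suffices to consider $x_1A+x_2B+x_3I$ with Hermitian contractions $A,B$. Such a pencil is a convex combination of pencils with $A^2=B^2=I$. By Jordan's lemma, two Hermitian involutions decompose simultaneously into blocks of size at most $2$.

We may take the $M_\lambda$ to be monic. Choose a basis $\ell_1,\ldots,\ell_d\in C^\vee$ with $\sum_i\ell_i=\varphi$. Every pencil close enough to $\eps\varphi\cdot I_2$ has the form $\sum_i\ell_iP_i$ with $P_i\geqslant0$. The monic positive pencils of size $2$ form a compact set. So there are finitely many of them, $M_1,\ldots,M_n$, such that for each other one $M'$, some difference $M'\circ\Theta_\eps-M_j$ has this form. Then $\bigoplus_jM_j\oplus\bigoplus_i\ell_i$ is $\eps$-universal.
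\end{proof}

The converse needs two lemmas on polytopes. Let $X$ be the vertex set of $K$. We identify the facets of $C$ with the extreme functionals $f\in C^\vee$ that satisfy $f(u)=1$, and we write $X(f)=X\cap\ker f$. Two facets $f,g$ are called \emph{distant} if $X(f)\cap X(g)$ spans a space of dimension at most $d-3$. Equivalently, the smallest face of $C^\vee$ containing $f$ and $g$ has dimension at least $3$. In a tame cone this happens only for opposite rays of a square summand of $C^\vee$.

\begin{lemma}\label{comb}
Assume that $C$ is not tame, but all proper faces of $C$ and of $C^\vee$ are. Then one of the following holds.
\begin{itemize}
\item[(A)] $d\geq4$, and there are facets $f_0,f_1$ with $X(f_0)\cap X(f_1)=\emptyset$.
\item[(B)] Some facet $f_0$ is distant from two different facets $f_1,f_2$, and $X(f_1)\cap X(f_2)$ is linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
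Clearly $d\geq3$. If $d=3$, then $K$ is a polygon with at least five edges, and (B) holds. So let $d\geq4$, and assume that (A) fails. Then any two distant facets $f,g$ lie in a proper face of $C^\vee$, which is tame. They are thus opposite rays of a square face of $C^\vee$, and $X(f)\cap X(g)$ spans a space of dimension exactly $d-3$.

Suppose that $f_0$ is distant from $f_1\neq f_2$. If $X(f_1)\cap X(f_2)$ is linearly dependent, it contains the four rays of a square summand of the tame cone $C_1=C\cap\ker f_1$. The face $C_1\cap\ker f_0$ has codimension $2$ in $C_1$, so it contains one of these rays. Hence $f_0,f_1,f_2$ lie in a proper face of $C^\vee$. That face is tame, so $f_0$ cannot be distant from both. This contradiction shows that (B) holds.

It remains to exclude that each facet is distant from at most one other. In that case, different square faces of $C^\vee$ have no common ray. Fix a facet $f$. The image of $C^\vee$ modulo $\R f$ is dual to a facet of $C$, and is therefore tame. Its extreme rays correspond bijectively to the extreme rays of $C^\vee$, with the exception of $f$ and of the facet $f'$ distant from $f$, if there is one. Each of its basic relations lifts to a relation
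\[
g_1+g_2=g_3+g_4+tf
\]
among generators of extreme rays, and after exchanging the sides we have $t\geq0$. The smallest face containing $g_1,g_2$ contains $g_3,g_4$, and also $f$ if $t>0$. This face must be a square, so $t=0$.

These relations, together with that of the square through $f$ and $f'$, span all relations among the extreme rays of $C^\vee$. Indeed, the last one eliminates $f'$ from a given relation, and the others then eliminate everything except $f$. So the relations are spanned by those of pairwise disjoint square faces. Thus $C^\vee$ and $C$ are tame, a contradiction.
\end{proof}

\begin{lemma}\label{major}
Let $f$ be a facet, and let $q_{ab}=q_{ba}\colon X(f)\to\R$ be functions, for $a,b\in\{1,2\}$. For each $\tau$ in a dense open subset of $\R^2$, there are a basis $B\subseteq X(f)$ of $\ker f$ and linear functionals $\gamma_{ab}=\gamma_{ba}$ that agree with $q_{ab}$ on $B$, such that every $x\in X(f)$ satisfies
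\[
\gamma_{ab}(x)=q_{ab}(x)\ \text{ for all }a,b,\qquad\text{or}\qquad\sum_{a,b}\tau_a\tau_b\big(\gamma_{ab}(x)-q_{ab}(x)\big)>0.
\]
\end{lemma}

\begin{proof}
Each basis $B$ determines the $\gamma_{ab}$ on $\ker f$. For each $x$, the displayed sum is then a quadratic form in $\tau$. Choose $\tau$ outside the zero sets of the finitely many nonzero forms that arise in this way. The linear functionals on $\ker f$ that dominate $\sum\tau_a\tau_bq_{ab}$ on $X(f)$ form a nonempty polyhedron without lines. Take one of its vertices, and let $B$ be a basis among the active constraints.
\end{proof}

We come to the first main result.

\begin{theorem}\label{poly}
For a polyhedral cone $C$, the system $C^{\min}$ is approximately realizable if and only if $C$ is a direct sum of rays and square cones.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{tame}. For the other, let $C$ be a counterexample of minimal dimension. We proceed in three steps.

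{\it Step 1}: Let $C'=C\cap\ker\ell$ be a face, where $\ell\in C^\vee$. Take a linear projection $p$ onto its span and a relative interior point $u'$. For large $t$, the projection $x\mapsto p(x)+t\ell(x)u'$ maps every extreme ray of $C$ into $C'$. So Lemma \ref{retract} applies to the faces of $C$. By transposing these maps, it also applies to the duals of the faces of $C^\vee$. By minimality, all proper faces of $C$ and $C^\vee$ are tame. We are thus in case (A) or (B) of Lemma \ref{comb}.

In case (A), put $m=1$ and $j(1)=j(2)=1$. Choose functionals $g_1,g_2$ such that $f_0,f_1,g_1,g_2$ are linearly independent. In case (B), put $m=2$ and $j(a)=a$. Choose $g_a\notin\span(f_0,f_a)$ vanishing on $X(f_0)\cap X(f_a)$, which is possible since $f_0$ and $f_a$ are distant.

{\it Step 2}: With matrix units $E_{hi}$, define
\[
F=\operatorname{diag}(f_0,\ldots,f_m),\qquad\Delta_a=g_a\,(E_{0,j(a)}+E_{j(a),0}).
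\]
Then $Q\Delta_aQ=0$ on $X$. Let $f_i^+$ be $1/f_i$ where $f_i\neq0$, and zero elsewhere. We have
\[
\Delta_aF^+\Delta_b=g_ag_b\big(\delta_{j(a),j(b)}\,f_{j(a)}^+E_{00}+f_0^+E_{j(a),j(b)}\big).
\]
The diagonal entries are symmetric in $a,b$. For each $i$, apply Lemma \ref{major} to the $i$-th diagonal entries on $X(f_i)$, using a common $\tau$ with nonzero coordinates in $[-\frac12,\frac12]$. This yields bases $B_i\subseteq X(f_i)$, and functionals which we take as the diagonal entries of $\Gamma_{ab}$.

An off-diagonal entry occurs only in case (B), at position $(a,b)$ for $a\neq b$. At this position of $\Gamma_{12}$ and $\Gamma_{21}$ we put one linear functional that agrees with $g_1g_2f_0^+$ on the independent set $X(f_1)\cap X(f_2)$. All other entries of $\Gamma_{ab}$ are zero.

Now each $\sigma_{ab}(x)$ is diagonal. Each diagonal block in \eqref{second} is either zero, or within $O(\kappa)$ of a fixed positive multiple of $I$. So \eqref{second} holds for all $r$, once $\kappa$ is small enough. Furthermore, $\sigma_{ab}(x)e_i=0$ for $x\in B_i$. Proposition \ref{deform} provides positive pencils $F_\eta$.

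{\it Step 3}: Let $Z$ be the disjoint union of $B_0,\ldots,B_m$ and the point $z_0=u$. Let $U$ be the space of linear maps $\R^d\to\M_{m+1}(\C)$; these are determined by their values on $Z$. For $x\in B_i$ put
\[
y(x)=e_i,\qquad y_a(x)=-F^+(x)\Delta_a(x)e_i,
\]
and let all three functions vanish at $z_0$. Then $Fy=0$ and $Fy_a=-\Delta_ay$.

This configuration is wild. Indeed, $\cR$ consists of the matrices whose $i$-th column has entries in $\C f_i$ for each $i$. So (a) holds with $F_i=f_iE_{ii}$ and $v=e_0$, and (b) holds with $D_{ia}=E_{ii}\Delta_a$. For (c), choose $x_a\in\R^d$ with $g_a(x_a)=1$ and $f_0(x_a)=f_{j(a)}(x_a)=0$, and in case (A) also with $g_{3-a}(x_a)=0$. Then $\psi_a(G)=G(x_a)_{0,j(a)}$ has the required properties.

Let $M$ be $\eta^3$-universal, let $r$ be its size, and form $T_1,T_2$ for this $r$. Then
\[
G:=F_\eta\circ\Theta_{\eta^3}=\sum_\lambda V_\lambda^*MV_\lambda .
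\]
We have $G=F_\eta+O(\eta^3)=F\otimes I+O(\eta)$, and Proposition \ref{deform} shows that $\|Y^*GY\|=O(\eta^3)$ on $Z$. So Theorem \ref{crit} applies with $G_\lambda=G_\lambda'=V_\lambda^*MV_\lambda$. It gives $1-O(\eta)\leq O(\eta^{1/2})$, which is false for small $\eta$.
\end{proof}

\begin{remark}
The square cone is the basic example in \cite[Theorem 4.7]{fnt} of a smallest system without finite-dimensional realization. It turns out to be the only indecomposable polyhedral cone, apart from the ray, for which approximation is possible. Approximation fails for all polygons with at least five vertices, and for all three-dimensional polytopes except tetrahedra and pyramids over quadrilaterals.
\end{remark}

\begin{corollary}
For $d\geq3$, the cones in $\R^d$ whose smallest system is approximately realizable form a closed nowhere dense set in the Hausdorff topology.
\end{corollary}

\begin{proof}
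Let $C$ be a limit of such cones $C_j$, and write $\Theta=\Theta_\eps$. For large $j$ we have $\Theta(C)\subseteq C_j$ and $\Theta(C_j)\subseteq C$. Let $M$ be $\eps$-universal for $C_j$, with respect to the same $u$ and $\varphi$. If $F$ is positive on $C$, then $F\Theta^2\in\langle M\rangle$ and hence $F\Theta^3\in\langle M\Theta\rangle$. So $M\Theta$ is $((1+\eps)^3-1)$-universal for $C$, and the set is closed. Tame cones have at most $4d/3$ extreme rays, and the polyhedral cones with more extreme rays are dense.
\end{proof}

\section{The Smallest Operator System of a Curved Cone}\label{sec:curved}

In this section we magnify a cone near an extreme ray, in the spirit of \cite{benz} and \cite{scheid}. The local model is the Lorentz cone
\[
\mathbb L=\{(h,z,t)\in\R\times\C\times\R\mid h,t\geq0,\ |z|^2\leq ht\}.
\]
Its extreme rays are spanned by the points $(1,z,|z|^2)$ and by $(0,0,1)$. We put $t=z\bar z$, and identify linear functions on $\mathbb L$ with linear combinations of $1,z,\bar z,t$. Let $\partial_1,\partial_2$ be the derivatives with respect to $\operatorname{Re}z$ and $\operatorname{Im}z$. Thus $\partial_1=\partial+\bar\partial$ and $\partial_2=i(\partial-\bar\partial)$. Consider
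\[
W=\begin{pmatrix}2+t&-\bar z&0&0\\-z&t&-\bar z&0\\0&-z&2&-\bar z\\0&0&-z&1+t\end{pmatrix},\qquad
y=\begin{pmatrix}\bar z\\2+t\\z(1+t)\\z^2\end{pmatrix},\qquad y_a=\partial_ay .
\]
One has $Wy=0$. The leading principal minors of $W$ are $2+t$, $t(1+t)$, $t^2$ and $0$. Its values at $z=0$ and at $(0,0,1)$ are $\operatorname{diag}(2,0,2,1)$ and $\operatorname{diag}(1,1,0,1)$. So $W$ is positive on $\mathbb L$, with rank $3$ on every extreme ray. It is a positive map $\M_2(\C)\to\M_4(\C)$ of the kind discovered by Woronowicz \cite{wor}.

Let $Z=\{0,\ldots,5\}+i\{0,\ldots,5\}$. Polynomials of degree at most $5$ in $z,\bar z$ are determined by their values on $Z$. We use \eqref{defT} with $\tau_1=\tau_2=\frac12$ and $\kappa=1$, and again put $Y=y\otimes I+\eta\sum_ay_a\otimes T_a$.

\begin{lemma}\label{Wdef}
For all sufficiently small $\eta$ and all $r$, there is a pencil $W_\eta=W\otimes I+O(\eta)$ that is positive on $\mathbb L$ and satisfies $\|Y^*W_\eta Y\|=O(\eta^3)$ on $Z$.
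\end{lemma}

\begin{proof}
Put $\Delta_a=\partial_aW$. Differentiating $Wy=0$ gives $Wy_a=-\Delta_ay$, and so $y^*\Delta_ay=0$. From $\partial y=(0,\bar z,1+2t,2z)^T$ and $\bar\partial y=(1,z,z^2,0)^T$ we compute
\[
(\partial y)^*W\partial y=2+6t+t^2,\qquad(\bar\partial y)^*W\bar\partial y=2-t+t^2,\qquad(\bar\partial y)^*W\partial y=0 .
\]
Hence $y_a^*Wy_a=4+5t+2t^2$ and $y_1^*Wy_2=7it$. The constant functions
\[
\Gamma_{11}=\Gamma_{22}=\operatorname{diag}(1,1,0,1),\qquad\Gamma_{12}=-\Gamma_{21}=\operatorname{diag}(7i,0,0,0)
\]
therefore satisfy $y^*\Gamma_{ab}y=y_a^*Wy_b$. Since $y$ spans the kernel of $W$, we get $Q\Delta_aQ=0$ and $\sigma_{ab}=0$ on the rays through $(1,z,t)$. By continuity, the same holds on the remaining extreme ray. Now apply Proposition \ref{deform}.
\end{proof}

After magnification, pencils on a general cone become arbitrary quadratic matrix polynomials. We therefore need wildness in a space larger than that of the pencils on $\mathbb L$.

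\begin{lemma}\label{Wwild}
Let $U$ be the space of $4\times4$ matrices whose entries are polynomials of degree at most $2$ in $z,\bar z$. Then $Z,U,y,y_1,y_2$ form a wild configuration. One can take $z_0=0$ and $v=e_1/\sqrt2$.
\end{lemma}

\begin{proof}
We first determine the rows $p=(p_1,\ldots,p_4)$ of degree at most $2$ with $py=0$. Put $w=(0,z,-2,\bar z)$ and
\begin{align*}
s_1&=(2+t,-\bar z,0,0),&s_2&=(-2z,t,0,-\bar z^2),\\
s_3&=(0,-z^2,0,2+t),&s_4&=(z^2,0,0,-\bar z).
\end{align*}
The rows $w,zw,\bar zw,s_1,\ldots,s_4$ annihilate $y$, and we claim that they span all such $p$. The terms of degree $5$ in $py$ show that $p_3$ is affine, so we can reduce to $p_3=0$. The coefficients of $1$, $z$ and $z\bar z^3$ then show that $p_2\in\span(\bar z,t,z^2)$, so we can reduce to $p_2=0$. What remains is a multiple of $s_4$.

Put $W_1=\frac12w^*w$ and $W_0=W-W_1$. Both lie in $\cR\cap\cR^*$. The third row and column of $W_0$ vanish, and its upper left entry is $2+t$.

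To prove (a), let $G\in\cR\cap\cR^*$. Its rows, and the adjoints of its columns, are among the rows found above. In particular, its third row is affine. Write this row as $(\alpha_0+\alpha_1)w+\sum_lc_ls_l$, with $\alpha_0$ constant and $\alpha_1$ homogeneous linear. Its quadratic terms vanish, which means
\[
c_1=c_4=0,\qquad\alpha_1=c_3z-c_2\bar z=-\alpha_1 .
\]
So the third row is a constant multiple of $w$, and likewise the third column is a constant multiple of $w^*$. After subtracting a multiple of $W_1$, both are zero. All rows now lie in $\span(s_1,\ldots,s_4)$.

The entry $G_{11}$ lies in $\span(2+t,z,z^2)$ and in the conjugate space. So we can subtract a multiple of $W_0$ to get $G_{11}=0$. A combination of the $s_l$ with first entry zero is a multiple of $s_3$. The second entry of $s_3$ is $-z^2$, and by the condition on columns this monomial cannot occur in the first two rows of $G$. So the first row vanishes, and by symmetry the first column. Then the second row and column vanish for the same reason, and finally the fourth row. Thus $W_0,W_1$ is a basis of $\cR\cap\cR^*$, and (a) follows.

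Condition (b) holds with the Hermitian matrices $D_{ia}=\partial_aW_i$. By the product rule, $\partial_aW_1\in\cR+\cR^*$. To obtain (c) with $j(1)=j(2)=0$, it thus suffices to show that $\partial W$ and $\bar\partial W$ are linearly independent modulo $\cR+\cR^*$. Write $[\mu]$ for the coefficient of a monomial $\mu$, and put
\[
\psi(G)=[z]G_{11}-[1]G_{12}+2[t]G_{12}+[\bar z]G_{13}+[t]G_{23}-[z^2]G_{43}.
\]
Each of the seven spanning rows satisfies
\begin{gather*}
[z]p_1-[1]p_2+2[t]p_2+[\bar z]p_3=[t]p_3=[z^2]p_3=0,\\
[\bar z]p_1=2[t]p_1-[1]p_1=[z]p_1+[t]p_2-[\bar z^2]p_4=0 .
\end{gather*}
The first line shows that $\psi$ vanishes on $\cR$, and the second that it vanishes on $\cR^*$. We have $\psi(\bar\partial W)=2$ and $\psi(\partial W)=0$. For the functional $G\mapsto\overline{\psi(G^*)}$, these two values are interchanged. This proves the independence.
\end{proof}

This allows us to prove the second main result.

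\begin{theorem}\label{curved}
Assume that a nonempty relatively open subset $\Omega$ of the set of extreme points of $K$ is a $C^2$-submanifold of dimension at least $2$. Then $C^{\min}$ is not approximately realizable.
\end{theorem}

\begin{proof}
{\it Step 1}: We find a point of $\Omega$ with a curved support. Take $x_1\in\Omega$, and an open ball $B$ around $x_1$ in which all extreme points of $K$ belong to $\Omega$. Since $x_1$ is extreme, it is not in the compact set $\operatorname{conv}(K\setminus B)$. So some linear functional $g$ is strictly larger at $x_1$ than on $K\setminus B$. After multiplying $g$ by a large constant, the strictly convex function $g(x)+|x|^2$ attains its maximum on $K$ at a point $x_0\in B$. This point is extreme, so $x_0\in\Omega$. Maximality says that
\[
\ell(x):=g(x_0-x)+2\langle x_0,x_0-x\rangle\geq|x-x_0|^2\qquad\text{for }x\in K.
\]
We regard affine functions on $K$, such as $\ell$, as linear functions on $\R^d$.

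The Hessian of $\ell|_\Omega$ at $x_0$ is positive definite. So there are affine functions $\xi_1,\ldots,\xi_n$ vanishing at $x_0$ that form a $C^2$-chart of $\Omega$, in which $\ell=|\xi|^2+o(|\xi|^2)$. Put $\zeta=\xi_1+i\xi_2$. For small $z\in\C$, let $x(z)\in\Omega$ be the point with $\zeta=z$ and $\xi_3=\cdots=\xi_n=0$. Let $\tilde x(z)$ be the second order Taylor polynomial of $x(z)$ at $0$.

{\it Step 2}: We map $C$ into $\mathbb L$. Fix a small $\eta$. There is $b>0$, depending on $\eta$, such that
\[
|\zeta|^2\leq(1+\eta^3)\,\ell\,(1+b\ell)
\]
at all extreme points of $K$. Near $x_0$ this follows from the expansion of $\ell$, and away from $x_0$ the function $\ell$ has a positive lower bound. Hence for every $s>0$, the linear map
\[
\rho_s=\big(\varphi+b\ell,\ s^{-1}\zeta,\ s^{-2}(1+\eta^3)\ell\big)
\]
sends $C$ into $\mathbb L$. As $s\to0$, we have $\rho_s(x(sz))\to(1,z,(1+\eta^3)t)$. So for all sufficiently small $s$, depending only on $\eta$,
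\begin{equation}\label{zoom}
|\rho_s(u)|=O(s^{-2}),\qquad\rho_s(x(sz))=(1,z,t)+O(\eta^3)\quad\text{for }z\in Z.
\end{equation}
Here and below, the constants do not depend on $s$ either.

{\it Step 3}: Put $\eps=\eta^3s^2$, and assume that there is an $\eps$-universal pencil $M$. Let $r$ be its size, and take $W_\eta$ from Lemma \ref{Wdef} for this $r$. Then
\[
\Phi:=W_\eta\circ\rho_s\circ\Theta_\eps=\sum_\lambda\Phi_\lambda
\]
with positive pencils $\Phi_\lambda$ of rank at most $r$. For $z\in Z$ define
\[
G_\lambda(z)=\Phi_\lambda(x(sz)),\qquad G'_\lambda(z)=\Phi_\lambda(\tilde x(sz)).
\]
Then $G_\lambda\geqslant0$, and $G_\lambda'$ is a Hermitian element of $U\otimes\M_N(\C)$. By \eqref{zoom} we have $\|\Phi(u)\|=O(s^{-2})$, and $G=\sum_\lambda G_\lambda$ equals $W_\eta+O(\eta^3)$ on $Z$. Hence $\|G\|=O(1)$ and $\|Y^*GY\|=O(\eta^3)$.

Since $u$ is an interior point, there is $c$ with $c|x|u\pm x\in C$ for all $x\in\R^d$. This implies $\|\Phi_\lambda(x)\|_1\leq c|x|\tr\Phi_\lambda(u)$, and so
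\[
\frac1N\sum_\lambda\|G_\lambda(z)-G'_\lambda(z)\|_1\leq c\,|x(sz)-\tilde x(sz)|\,\|\Phi(u)\|=o(s^2)\,O(s^{-2}).
\]
The bound does not depend on $r$. We can therefore choose $s$ beforehand so that it is at most $\eta^2$. Theorem \ref{crit} and Lemma \ref{Wwild} now apply. Since $v^*W(0)v=1$, they give $1-O(\eta)\leq O(\eta^{1/2})$. This is false for small $\eta$.
\end{proof}

\begin{corollary}\label{examples}
The system $C^{\min}$ is not approximately realizable in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is semialgebraic, and its set of extreme points has dimension at least $2$;
\item[(ii)] $K$ has dimension at least $3$ and a boundary of class $C^2$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), take for $\Omega$ a stratum of top dimension in a smooth stratification of the set of extreme points. In (ii), take the boundary points of positive Gauss curvature. These are extreme, they form an open subset of the boundary, and they include every point of $K$ farthest from $u$.
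\end{proof}

\begin{remark}
Part (i) covers the Lorentz cones of dimension at least $4$, the complex positive semidefinite cones of size at least $2$, and the real ones of size at least $3$. The bound on the dimension cannot be lowered, since the smallest system over a disk has a finite-dimensional realization \cite[Example 4.10]{fnt}.
\end{remark}

\section{Inclusion of Spectrahedra and Lifting Problems}\label{sec:inc}

We return to the inclusion test. Choose coordinates in which $u=(0,\ldots,0,1)$ and $\varphi$ is the last coordinate, and regard $K$ as a convex body in $\R^{d-1}$. For a monic pencil $F$ and $0<\nu\leq1$, put $F^{\nu}(x,x_d)=F(\nu x,x_d)$. Let $M$ be a pencil describing $K$. The test of \cite{bental,hkm} \emph{certifies} that $\nu K$ lies in the spectrahedron of $F$ if $F^\nu\in\langle M\rangle$, which is a semidefinite feasibility problem.

We say that $M$ \emph{guarantees the factor $\nu$} if the test certifies this whenever $K$ itself lies in the spectrahedron of $F$. For $\nu=1/(1+\eps)$ we have $F\circ\Theta_\eps=(1+\eps)F^\nu$. So the guarantee means exactly that $M$ is $\eps$-universal. Adding the facet inequalities turns any positive pencil into a description of a given polytope, and Theorem \ref{poly} takes the following form.

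\begin{corollary}
A polytope has descriptions that guarantee factors arbitrarily close to $1$ if and only if it is a join of points and quadrilaterals. For every other polytope, and for every body as in Theorem \ref{curved}, there is $\nu<1$ that no positive pencil of any size guarantees.
\end{corollary}

By \cite[Theorem 5.7]{fnt}, the factor $1/(d+1)$ is always guaranteed for a suitable center $u$. No choice of description improves this order of magnitude in general.

\begin{corollary}
There is $c>0$ with the following property. If $K$ is the join of $m$ regular pentagons, so that $d=3m$, then no description and no center guarantee a factor larger than $1/(1+cd)$.
\end{corollary}

\begin{proof}
Let $C_0$ be the cone over a regular pentagon, with center $u_0$ and functional $\varphi_0$. By Theorem \ref{poly}, it has no $\eps_0$-universal pencil for some $\eps_0>0$. Choose $b$ such that $b\varphi_0(x)u_0-x\in C_0$ for all $x\in C_0$.

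We have $C=C_0^m$, and $\varphi$ is the sum of the copies of $\varphi_0$. So some component $u_i$ of $u$ satisfies $\varphi_0(u_i)\leq1/m$. Let $M$ be $\eps$-universal, and let $M_i$ be its restriction to the $i$-th summand. A positive pencil $F$ on $C_0$ extends by zero to the other summands, and we get $F+\eps\varphi_0\cdot F(u_i)\in\langle M_i\rangle$. Since $F(u_i)\leqslant\frac bmF(u_0)$, the pencil $M_i\oplus\varphi_0$ is $(\eps b/m)$-universal for $C_0$. Thus $\eps>m\eps_0/b$.
\end{proof}

For the cone of positive semidefinite $2\times2$ matrices, the levels of $C^{\min}$ are the cones of separable operators on $\C^2\otimes\C^n$. It is known that finitely many positive maps cannot describe them exactly \cite{faw}. Corollary \ref{examples} and \eqref{sandwich}, with $u=\frac12I_2$ and $\varphi=\tr$, show that they cannot do so approximately either.

\begin{corollary}
There is $\eps>0$ with the following property. For every finite set of positive maps from $\M_2(\C)$ to matrix algebras, there are $n$ and a state $\varrho$ on $\C^2\otimes\C^n$ that none of these maps detects as entangled, although even $\varrho+\frac\eps2I_2\otimes\tr_1(\varrho)$ is entangled.
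\end{corollary}

Finally, let $\mathcal A(K)$ be the operator system of complex affine functions on $K$. Its positive matrices are precisely the positive pencils. A finite-dimensional operator system has the \emph{lifting property} if every unital completely positive (ucp) map from it into a quotient of a unital $C^*$-algebra has a ucp lift.

\begin{theorem}\label{lift}
If $C^{\min}$ is not approximately realizable, then some ucp map from $\mathcal A(K)$ to the Calkin algebra has no ucp lift. An operator subsystem of $\C^m$ has the lifting property if and only if its state space is a join of points and quadrilaterals.
\end{theorem}

\begin{proof}
Assume that no pencil is $\eps$-universal. Choose a basis $\ell_1,\ldots,\ell_d\in C^\vee$ with sum $\varphi$, and a sequence $M_1,M_2,\ldots$ that is dense in the positive pencils of each size. By \eqref{sandwich} there are
\[
A^{(r)}\in\cS(\ell_1\oplus\cdots\oplus\ell_d\oplus M_1\oplus\cdots\oplus M_r)\quad\text{with}\quad A^{(r)}+\eps u\otimes\varphi(A^{(r)})\notin C^{\min}.
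\]
After adding a small multiple of $u\otimes I$ and applying a congruence, we have $\varphi(A^{(r)})=I$. Then $0\leqslant\ell_i(A^{(r)})\leqslant I$, so $A=\bigoplus_rA^{(r)}$ is bounded. By density, $F(A)$ is positive modulo compact operators for every positive pencil $F$. So $f\mapsto f(A)$ induces a ucp map into the Calkin algebra.

The diagonal blocks of a ucp lift would be elements $B^{(r)}\in C^{\min}$ with $\|A^{(r)}-B^{(r)}\|\to0$. Since $u$ is interior to a simplex cone inside $C$, we would have $A^{(r)}-B^{(r)}+\eps u\otimes I\in C^{\min}$ for large $r$. Adding $B^{(r)}$ gives a contradiction.

An operator subsystem of $\C^m$ is isomorphic to $\mathcal A(K)$, where the polytope $K$ is its state space. So necessity in the second claim follows from Theorem \ref{poly}. If $C$ is tame, the proof of Proposition \ref{tame} shows that $C^{\min}$ embeds into a product of copies of $\M_2(\C)$, and it is therefore exact. A finite-dimensional operator system is exact if and only if its dual has the lifting property \cite[Theorem 6.6]{kav}, and the dual of $C^{\min}$ is $\mathcal A(K)$.
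\end{proof}

Smith and Ward \cite{sw} asked whether every Hilbert space operator has a compact perturbation whose matricial ranges all equal its essential matricial ranges. Scherer's counterexample \cite{sche} comes from the reduced $C^*$-algebra of a free group. Our results show that the essential matricial ranges of a counterexample can be those of a small normal matrix.

\begin{corollary}
Let $D$ be a normal $5\times5$ matrix whose eigenvalues are the vertices of a convex pentagon. There is an operator $T$ whose essential matricial ranges are the matricial ranges of $D$, such that no compact perturbation of $T$ has the same matricial ranges as $D$.
\end{corollary}

\begin{proof}
Let $K\subseteq\C$ be the pentagon, with coordinate function $z$. The matricial ranges of an element $T'$ of a unital $C^*$-algebra are contained in those of $D$ if and only if $z\mapsto T'$ defines a ucp map on $\mathcal A(K)$. Take $A$ from the previous proof, and put $T=z(A)\oplus(D\otimes I_{\ell^2})$. Its essential matricial ranges are then those of $D$. A compact perturbation with these matricial ranges, compressed to the first summand, would give the ucp lift that was excluded above.
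\end{proof}

\begin{thebibliography}{99}

\bibitem{admpr} G. Aubrun, K. R. Davidson, A. M\"uller-Hermes, V. I. Paulsen and M. Rahaman, \emph{Completely bounded norms of $k$-positive maps}, J. Lond. Math. Soc. 109 (2024).

\bibitem{bental} A. Ben-Tal and A. Nemirovski, \emph{On tractable approximations of uncertain linear matrix inequalities affected by interval uncertainty}, SIAM J. Optim. 12 (2002).

\bibitem{benz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960).

\bibitem{dn} M. Dannem\"uller and T. Netzer, \emph{On subhomogeneous operator systems}, arXiv:2606.25531.

\bibitem{ew} E. G. Effros and S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997).

\bibitem{faw} H. Fawzi, \emph{The set of separable states has no finite semidefinite representation except in dimension $3\times2$}, Comm. Math. Phys. 386 (2021).

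\bibitem{fnt} T. Fritz, T. Netzer and A. Thom, \emph{Spectrahedral containment and operator systems with finite-dimensional realization}, SIAM J. Appl. Algebra Geom. 1 (2017).

\bibitem{har} S. J. Harris, \emph{Four-dimensional operator systems without the lifting property}, preprint (2025).

\bibitem{hkm} J. W. Helton, I. Klep and S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013).

\bibitem{jp} M. Junge and G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. 5 (1995).

\bibitem{kav} A. S. Kavruk, \emph{Nuclearity related properties in operator systems}, J. Operator Theory 71 (2014).

\bibitem{lub} A. Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant Measures}, Birkh\"auser, 1994.

\bibitem{net1} T. Netzer, \emph{Subhomogeneity and Arveson boundary of free polyhedra}, arXiv:2608.04158.

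\bibitem{net2} T. Netzer, \emph{Non-subhomogeneity of minimal operator systems over positive semidefinite and Lorentz cones}, arXiv:2608.24648.

\bibitem{os} V. Ostrovskyi and Yu. Samoilenko, \emph{Introduction to the Theory of Representations of Finitely Presented $*$-Algebras I}, Harwood, 1999.

\bibitem{pp} B. Passer and V. I. Paulsen, \emph{Matrix range characterizations of operator system properties}, J. Operator Theory 85 (2021).

\bibitem{ps} R. T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).

\bibitem{scheid} C. Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. 2 (2018).

\bibitem{sche} M. Scherer, \emph{A three-dimensional operator system without the Smith--Ward property}, preprint (2026).

\bibitem{sw} R. R. Smith and J. D. Ward, \emph{Matrix ranges for Hilbert space operators}, Amer. J. Math. 102 (1980).

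\bibitem{was} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991).

\bibitem{wor} S. L. Woronowicz, \emph{Nonextendible positive maps}, Comm. Math. Phys. 51 (1976).

\end{thebibliography}

\end{document}
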